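\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Universality for faces of permutation polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
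We study which combinatorial types occur as faces of the convex hull $P(G)$ of
a permutation group $G$. Our main result is a universality theorem: for every
finite group $T$ there is a permutation polytope which is combinatorially a face
of $P(G)$ only if $T$ is a quotient of a subgroup of $G$. If infinite permutation
groups are admitted, then no algorithm decides whether a polytope occurs as a
face, and some polytopes occur only for infinite groups.
\end{abstract}

\maketitle

\section*{Introduction}

The faces of the Birkhoff polytope $B_n$, the convex hull of all $n\times n$
permutation matrices, are well understood. They are described by bipartite
graphs, every $d$-dimensional one is combinatorially a face of $B_{2d}$
\cite{BS96}, and their types have been listed up to dimension eight \cite{Paf15}.

Much less is known about the permutation polytope $P(G)=\conv(G)$ of an arbitrary
subgroup $G\le S_n$. Baumeister, Haase, Nill and Paffenholz \cite{BHNP09} asked
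which polytopes are combinatorially equivalent to a face of some $P(G)$. A result
of Guralnick and Perkinson \cite{GP06} gives one obstruction: any two vertices
have to span a centrally symmetric face. In \cite{BHNP09} this is combined with
explicit constructions to answer the question up to dimension four, apart from two
types. It is pointed out there that both a systematic construction and further
obstructions are missing. Several conjectures of that paper have since been
proved. Haase \cite{Haa15} determined the subgroups that span faces, and
Baumeister and Ladisch \cite{BL18} showed that $S_n$ is essentially the only group
whose polytope has the face lattice of $B_n$.

A face, however, tends to forget the group it came from. For instance, every $B_n$
is a face of the polytope of an abelian group (Example~\ref{ex:birkhoff}). So one
might hope that some manageable family of groups produces all faces, and that a
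list of local obstructions excludes all other polytopes. In this article we show
that the first hope fails completely, and that the second fails for all
obstructions that do not use the finiteness of the group.

\subsection*{Main results}
We say that a polytope \emph{occurs} in $P(G)$ if it is combinatorially equivalent
to a face of $P(G)$. A \emph{section} of a group is a quotient of a subgroup.

\begin{theoremA}
Let $K$ be a finite group generated by involutions. There is a finite permutation
group $H_K$, having a normal $2$-subgroup with quotient $K$, such that $P(H_K)$
occurs in $P(G)$ only if $K$ is a section of $G$.
\end{theoremA}

Taking $K=S_n$, we see that every finite group is forced by the face lattice of a
suitable polytope. Hence no proper class of finite groups closed under sections
yields all faces, and every finite simple group contributes faces of its own
(Corollary~\ref{cor:classes}).

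The convex hull $P(G)$ also makes sense for a group of permutations of a countably
infinite set, and its finite-dimensional faces are again $0/1$-polytopes.

\begin{theoremB}
Admit permutation groups on finite and on countably infinite sets.
\begin{enumerate}
\item[(a)] No algorithm decides whether a $0/1$-polytope, given by its vertices,
occurs in some $P(G)$.
\item[(b)] There is a $0/1$-polytope that occurs in $P(G)$ for an infinite group
$G$, but for no finite one.
\end{enumerate}
\end{theoremB}

The obstruction of Guralnick and Perkinson holds for infinite groups too. By (b),
conditions of this kind cannot characterize the faces of permutation polytopes,
even if all of them are imposed. By (a), their conjunction cannot be tested.

Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:rigid} we show
that a face lattice can prescribe the affine type of any $0/1$-polytope
(Theorem~\ref{thm:rigid}). Section~\ref{sec:fibre} contains the main tool,
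Proposition~\ref{prop:fibre}, which turns the parallelograms of two polytopes into
relations in a section of $G$. Theorem~A is proved in Section~\ref{sec:finite},
and Theorem~B in Section~\ref{sec:infinite}. Open questions are collected in
Section~\ref{sec:questions}.

Several ingredients come from other areas. Encoding relations in a fibre product
is Mihailova's idea \cite{Mih58}. For Theorem~A we use the magic square of Mermin
and Peres \cite{Mer90,Per90} and the cube groups of Host and Kra \cite{HK05}.
Theorem~B rests on Slofstra's results on solution groups \cite{Slo20}. The closest
relative of Theorem~A known to us is due to Brakensiek, Guruswami, Jansen,
Lagerkvist and Wahlstr\"om \cite{BGJLW25}, see also \cite{BGP26}. They found a
finite relation that is cut out by a coset over the Pauli group, but by no coset
over an abelian group. Word problems have been used to prove undecidability of
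other realization problems, for example in \cite{BW17,KY22}.

\subsubsection*{Remark:} Theorem~A concerns permutation polytopes in the sense of
\cite{BHNP09}, while Theorem~B(a) needs infinite groups. We do not settle whether
occurrence is decidable when only finite groups are admitted.

\section{Permutation polytopes and their faces}\label{sec:notation}

\subsection{Faces}
For polytopes we follow \cite{Zie95}. Let $\Omega$ be a finite or countably
infinite set. We identify $g\in\Sym(\Omega)$ with the $0/1$-matrix that has its
ones in the positions $(g(\omega),\omega)$, and we denote the identity by $1$. The
\emph{support} of $g$ is the set of points it moves. For $G\le\Sym(\Omega)$ let
$P(G)\subseteq\R^{\Omega\times\Omega}$ be the set of finite convex combinations of
elements of $G$.

A \emph{face} of $P(G)$ is a convex subset that contains every segment of $P(G)$
whose relative interior it meets. For finite $G$ this is the usual notion.
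Requiring a set of matrix entries to vanish defines a face, and left
multiplication by an element of $G$ permutes the faces. Every face $F$ is the
convex hull of $F\cap G$. If $F$ has finite dimension, then it is a $0/1$-polytope
with vertex set $\V(F)=F\cap G$, and
\begin{equation}\label{eq:hull}
G\cap\aff F=\V(F).
\end{equation}
Indeed, a segment from $g\in G\cap\aff F$ to a relative interior point of $F$ can
be prolonged inside $F$. We say that a polytope \emph{occurs affinely} in $P(G)$
if it is affinely equivalent to a face.

\begin{example}\label{ex:birkhoff}
Let $A$ be the abelian group of pairs $(x,k)\in\Z_{n+1}^{n\times n}\times\Z_{n+1}$
such that all row and column sums of $x$ equal $k$. It acts by translations on
$n^2+1$ copies of $\Z_{n+1}$. The conditions $k=1$ and $x_{ij}\in\{0,1\}$ define a
face of $P(A)$. Its vertices are given by the permutation matrices $x$, and each
matrix entry on this face is constant or equals some $x_{ij}$ or $1-x_{ij}$. So
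$B_n$ occurs affinely in $P(A)$.
\end{example}

\subsection{Parallelograms}
The following observation underlies \cite[Thm.~3.5]{GP06}.

\begin{lemma}\label{lem:par}
Let $u,v,w\in\Sym(\Omega)$. The matrix equation $1+w=u+v$ holds if and only if $u$
and $v$ have disjoint supports and $w=uv$. In this case $uv=vu$.
\end{lemma}

\begin{proof}
The equation says that the multisets $\{\omega,w(\omega)\}$ and
$\{u(\omega),v(\omega)\}$ agree for every $\omega$. This means that one of $u,v$
fixes $\omega$, and that $w$ agrees with the other one at $\omega$.
\end{proof}

\section{Combinatorial and affine equivalence}\label{sec:rigid}

A face lattice does not determine the affine dependencies among the vertices. For
$0/1$-polytopes we can record them by forming one wedge for each coordinate. Unit
vectors are denoted by $\eps_i$.

\begin{definition}
For a finite set $I$ and $\emptyset\ne X\subseteq\{0,1\}^I$ let
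\[
X^\sharp:=\{(x,y)\,:\,x\in X,\ y\in\{0,1\}^I,\ y_i\le x_i\text{ for all }i\in I\}.
\]
\end{definition}

For $G\le\Sym(\Omega)$, the wreath product $\Z_2\wr G$ acts on $\Omega\times\Z_2$.
Its matrices arise from those of $G$ by replacing each $0$ by a $2\times2$ zero
block, finitely many of the ones by
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and the remaining
ones by $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$.

\begin{prop}\label{prop:wreath}
Let $F$ be a nonempty face of $P(G)$, and let $I\subseteq\Omega\times\Omega$ be a
finite set such that the projection to $\R^I$ is injective on $\aff F$. Let $X$ be
the image of $\V(F)$. Then $\conv X^\sharp$ occurs affinely in $P(\Z_2\wr G)$. If
$\Omega$ is finite, $F=P(G)$ and $I=\Omega\times\Omega$, then $\conv X^\sharp$ is
affinely equivalent to $P(\Z_2\wr G)$.
\end{prop}

\begin{proof}
The block in position $i$ of a point of $P(\Z_2\wr G)$ has the form
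$\left(\begin{smallmatrix}x_i-y_i&y_i\\y_i&x_i-y_i\end{smallmatrix}\right)$, where
$x\in P(G)$. The conditions $x\in F$ and $y_i=0$ for $i\notin I$ define a face.
The coordinates $x_i,y_i$ with $i\in I$ map it isomorphically onto
$\conv X^\sharp$. In the last case the two conditions are void.
\end{proof}

\begin{theorem}\label{thm:rigid}
If $\conv X^\sharp$ occurs in $P(G)$, then $\conv X$ occurs affinely in $P(G)$.
\end{theorem}

\begin{proof}
Let $\pi\colon X^\sharp\to G$ induce a combinatorial equivalence with a face, and
let $d:=\dim\conv X$. The points $(x,0)$ span a $d$-dimensional face of
$\conv X^\sharp$. So the points $\pi(x,0)$ span a $d$-dimensional face $F$ of
$P(G)$. It suffices to show that every coordinate $x_i$ is an affine function of
$\pi(x,0)$. Then we obtain an affine map from $F$ onto $\conv X$, and it is an
isomorphism because the dimensions agree.

Fix $i\in I$. We may assume that the face $\{x_i=1\}$ of $\conv X$ is not empty.
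If $xx'$ is an edge of this face, then $(x,0)$, $(x',0)$, $(x',\eps_i)$,
$(x,\eps_i)$ are the vertices of a quadrilateral face of $\conv X^\sharp$, in
cyclic order. A quadrilateral with $0/1$-vertices is a parallelogram, since it
projects isomorphically to two coordinates. Hence
\[
u:=\pi(x,\eps_i)-\pi(x,0)
\]
takes the same value at $x$ and at $x'$. As the graph of a polytope is connected,
$u$ is the same for all $x$ with $x_i=1$. By \eqref{eq:hull} we have
$\pi(x,\eps_i)\notin\aff F$, so $u$ is not parallel to $\aff F$.

The equations $y_i=x_i$ and $y_l=0$ for $l\ne i$ define another $d$-dimensional
face of $\conv X^\sharp$. Its image has the vertices $\pi(x,0)+x_iu$ for $x\in X$.
Therefore the points $(\pi(x,0),x_i)$ span an affine space of dimension $d$, as do
the points $\pi(x,0)$ alone. So $x_i$ is an affine function of $\pi(x,0)$.
\end{proof}

\section{Fibre products}\label{sec:fibre}

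By Lemma~\ref{lem:par}, every parallelogram in a face gives a relation in the
group. These relations alone are weak, since they also hold for vector addition.
We therefore combine the parallelograms of two different polytopes.

Let $X_1,X_2$ be finite subsets of real vector spaces, with base points
$o_i\in X_i$. Let $\phi_i\colon X_i\to Y$ be surjections onto a set $Y$, with
$\phi_1(o_1)=\phi_2(o_2)=:y_0$. We put $A_i:=\phi_i^{-1}(y_0)$ and assume that
\begin{equation}\label{eq:span}
X_i\subseteq\aff A_i\qquad(i=1,2).
\end{equation}
The \emph{fibre product}
\[
X:=\{(x_1,x_2)\in X_1\times X_2\,:\,\phi_1(x_1)=\phi_2(x_2)\}
\]
contains $A_1\times A_2$. Hence $X_1\times X_2\subseteq\aff X$.

\begin{prop}\label{prop:fibre}
Let $G\le\Sym(\Omega)$, and let $\pi\colon\aff X\to\R^{\Omega\times\Omega}$ be an
affine map with $\pi(X)\subseteq G$ and $\pi(o_1,o_2)=1$. For $x\in X_1$ put
$\lambda(x):=\pi(x,o_2)$.
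\begin{enumerate}
\item[(a)] The map $\pi$ sends all of $X_1\times X_2$ to permutation matrices.
\item[(b)] The group $L$ generated by $\lambda(X_1)$ is a section of $G$.
Conjugation by $\pi(x_1,x_2)$ and by $\lambda(x_1)$ agree on $L$, and $L\cap G$ is
normal in $L$.
\item[(c)] There is a map $\psi\colon Y\to L/(L\cap G)$ that sends $\phi_1(x)$ to
the class of $\lambda(x)$, for all $x\in X_1$.
\item[(d)] Let $i\in\{1,2\}$ and $u,v,w\in X_i$ with $o_i+w=u+v$. Then
\[
\psi(\phi_i(w))=\psi(\phi_i(u))\,\psi(\phi_i(v))=\psi(\phi_i(v))\,\psi(\phi_i(u)).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Each matrix entry of $\pi$ has the form $f(x_1,x_2)=f_1(x_1)+f_2(x_2)$ with
affine functions $f_1,f_2$. It takes at most two values on $A_1\times A_2$. So one
summand, say $f_1$, is constant on its $A_i$, and then on $X_1$ by
\eqref{eq:span}. Given $(x_1,x_2)\in X_1\times X_2$, choose $x_1'$ with
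$(x_1',x_2)\in X$. Then $f(x_1,x_2)=f(x_1',x_2)\in\{0,1\}$. Thus $\pi(x_1,x_2)$ is
a $0/1$-matrix. It is an affine combination of permutation matrices, so its row
and column sums are $1$.

(b) Put $\rho(x):=\pi(o_1,x)$ for $x\in X_2$. As $\pi$ is affine, we have
$1+\pi(x_1,x_2)=\lambda(x_1)+\rho(x_2)$. By (a) and Lemma~\ref{lem:par}, every
$\lambda(x_1)$ and every $\rho(x_2)$ have disjoint supports, and
\begin{equation}\label{eq:split}
\pi(x_1,x_2)=\lambda(x_1)\rho(x_2).
\end{equation}
This gives the statement on conjugation. Every $x_1\in X_1$ is the first component
of a point of $X$. Hence restriction to the points moved by $L$ maps
$\langle\pi(X)\rangle\le G$ onto $L$. Moreover, $L\cap G$ is normalized by
$\pi(X)$, and therefore by all $\lambda(x_1)$.

(c) If $\phi_1(x)=\phi_1(x')=\phi_2(x_2)$, then \eqref{eq:split} gives
\[
\lambda(x)\lambda(x')^{-1}=\pi(x,x_2)\pi(x',x_2)^{-1}\in L\cap G.
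\]

(d) For $i=1$, Lemma~\ref{lem:par} gives
$\lambda(w)=\lambda(u)\lambda(v)=\lambda(v)\lambda(u)$. For $i=2$ it gives the
same equations for $\rho$. Choose $u',v',w'\in X_1$ such that $(u',u)$, $(v',v)$,
$(w',w)$ lie in $X$. By \eqref{eq:split},
\[
\lambda(u')\lambda(v')\lambda(w')^{-1}
=\pi(u',u)\,\pi(v',v)\,\pi(w',w)^{-1}\in L\cap G,
\]
and the same holds with $u$ and $v$ exchanged.
\end{proof}

\section{Every finite group is needed}\label{sec:finite}

Throughout this section, $K\le S_n$ is a group generated by involutions. We first
construct an extension $Q$ of $K$ in which commuting pairs force a commutator
relation. Then we realize these pairs as parallelograms in two permutation
polytopes and form the fibre product.

\subsection{The magic square}
Let $Z:=\F^n$, with $K$ permuting the coordinates. We denote the three coordinate
embeddings $Z\to Z^3$ by $\mu_1,\mu_2,\zeta$ and write $Z^3$ multiplicatively. Let
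$\langle\beta_1,\beta_2\rangle\cong\Z_2^2$ act on $Z^3$ by
\[
\beta_i\colon(m_1,m_2,z)\mapsto(m_1,m_2,z+m_i).
\]
This action commutes with the diagonal action of $K$. We define
\[
E:=Z^3\rtimes\langle\beta_1,\beta_2\rangle
\qquad\text{and}\qquad
Q:=Z^3\rtimes(\langle\beta_1,\beta_2\rangle\times K)=E\rtimes K.
\]
So $E$ is a $2$-group, $\zeta(Z)$ is central in $E$, and
\[
\beta_i\,\mu_i(m)=\mu_i(m)\,\beta_i\,\zeta(m),
\]
while $\beta_i$ commutes with $\mu_j(Z)$ for $j\ne i$. The subgroups
\[
M_1:=\langle\beta_1,\beta_2,\zeta(Z)\rangle,\qquad
M_2:=\langle\beta_1,\mu_2(Z),\zeta(Z)\rangle
\]
are elementary abelian. They contain the commutator subgroup of $E$ and are
$K$-invariant, so they are normal in $Q$.

\begin{lemma}\label{lem:magic}
Let $\psi$ be a map from $E$ to a group such that
\begin{equation}\label{eq:partial}
\psi(bc)=\psi(b)\psi(c)=\psi(c)\psi(b)
\end{equation}
whenever $b\in M_1\cup M_2$ commutes with $c\in E$. Then
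\[
\psi(r)^{-1}\psi(b)\psi(r)=\psi(r^{-1}br)
\qquad\text{for all }r\in\mu_1(Z),\ b\in\beta_1\zeta(Z).
\]
\end{lemma}

\begin{proof}
We write $\bar c$ for $\psi(c)$. By \eqref{eq:partial}, the elements of
$\psi(\zeta(Z))$ commute with all values of $\psi$. Let $r=\mu_1(m)$, and put
$p:=\beta_1$, $q:=\beta_2$, $s:=\mu_2(m)$, $z:=\zeta(m)$. Then $pr=rpz$ and
$sq=qsz$, and all other pairs among $p,q,r,s$ commute. Consider the array
\[
\begin{array}{ccc}
p&q&pq\\
s&r&sr\\
ps&qr&
\end{array}
\]
The first column lies in $M_2$ and the first row lies in $M_1$. The first two
entries of each row and of each column commute. So \eqref{eq:partial} applies to
these six pairs.

In $E$ we have $(ps)(qr)=(pq)(sr)z$. Applying $\psi$ gives
$\bar p\bar s\bar q\bar r=\bar p\bar q\bar s\bar r\bar z$, that is,
$\bar s\bar q=\bar q\bar s\bar z$. The third column shows that $\bar p\bar q$
commutes with $\bar s\bar r$. Hence
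\[
\bar p\bar r\cdot\bar q\bar s=\bar p\bar q\cdot\bar s\bar r
=\bar s\bar r\cdot\bar p\bar q=\bar r\bar p\cdot\bar s\bar q
=\bar r\bar p\bar z\cdot\bar q\bar s .
\]
So $\bar r^{-1}\bar p\bar r=\bar p\bar z$. For $b=p\,\zeta(y)$ we conclude that
$\bar r^{-1}\bar b\bar r=\bar b\bar z=\psi(bz)=\psi(r^{-1}br)$.
\end{proof}

\subsection{Two permutation groups}
The next lemma provides condition \eqref{eq:span}. The group constructed in its
proof is a cube group in the sense of Host and Kra \cite{HK05}.

\begin{lemma}\label{lem:cube}
Let $G'\le\Sym(\Delta)$ with $\Delta$ finite, and let $N'$ be a normal
$2$-subgroup of $G'$. There are a finite permutation group $G''$ and homomorphisms
$\iota\colon G'\to G''$ and $\eta\colon G''\to G'$ with $\eta\iota=\mathrm{id}$
such that
\begin{enumerate}
\item[(a)] $\iota$ preserves disjointness of supports,
\item[(b)] $\eta^{-1}(N')$ is a $2$-group contained in the affine hull of
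$\ker\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal of the group algebra $\F G'$ generated by all $g-1$
with $g\in N'$. It is nilpotent because $N'$ is a normal $2$-subgroup. Choose
$l\ge1$ with $\mathfrak a^l=0$. For $g\in N'$ and $1\le k\le l$ define
\[
g^{(k)}\colon\{0,1\}^l\to G',\qquad s\mapsto g^{s_k}=1+s_k(g-1).
\]
Let $G''$ be the group generated under pointwise multiplication by these maps and
by the constant maps $\iota(g)$ for $g\in G'$. We set $\eta(\gamma):=\gamma(0)$.

The maps $\{0,1\}^l\to\F G'$ of the form
\[
s\mapsto\sum_{U\subseteq\{1,\dots,l\}}\Big(\prod_{k\in U}s_k\Big)a_U
\qquad\text{with }a_U\in\mathfrak a^{|U|}
\]
form a ring. It contains the generators of the finite group $G''$, and hence all
of $G''$. Since $a_{\{1,\dots,l\}}=0$, every $\gamma\in G''$ satisfies
$\sum_s\gamma(s)=0$ in $\F G'$. So $\gamma(0)$ is determined by the other values.
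Therefore $G''$ acts faithfully on $\Delta\times(\{0,1\}^l\setminus\{0\})$. Here
$\gamma$ is the block diagonal matrix with the blocks $\gamma(s)$, $s\ne0$. Now
(a) is clear.

All values of a given $\gamma\in G''$ are congruent modulo $N'$. So the elements
of $\eta^{-1}(N')$ take their values in $N'$, and they form a $2$-group. Let
$\mathcal R$ be the real matrix algebra spanned by $\ker\eta$. It contains all
$g^{(k)}$. Put
\[
f:=\frac1{|N'|}\sum_{g\in N'}g,\qquad
f_k:=\frac1{|N'|}\sum_{g\in N'}g^{(k)},\qquad
p_t:=\prod_{k:\,t_k=1}(1-f_k)\prod_{k:\,t_k=0}f_k
\]
for $t\in\{0,1\}^l$. The matrix $f$ is idempotent. The block $s$ of $f_k$ is $f$
if $s_k=1$, and $1$ otherwise. Hence all blocks of $p_0$ equal $f$. For $t\ne0$,
the block $t$ of $p_t$ is $1-f$, and its other blocks vanish. For each $t\neq 0$
choose $k(t)$ with $t_{k(t)}=1$. As $gf=f$ for $g\in N'$, every
$\gamma\in\eta^{-1}(N')$ satisfies
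\[
\gamma=p_0+\sum_{t\ne0}\gamma(t)^{(k(t))}\,p_t\in\mathcal R .
\]
So $\gamma$ is a linear combination of elements of $\ker\eta$. Comparing row sums
shows that the combination is affine.
\end{proof}

\begin{prop}\label{prop:two}
For $i=1,2$ there are a finite permutation group $G_i$ and homomorphisms
$\sigma_i\colon Q\to G_i$ and $\phi_i\colon G_i\to Q$ with
$\phi_i\sigma_i=\mathrm{id}$ such that
\begin{enumerate}
\item[(a)] $N_i:=\phi_i^{-1}(E)$ is a $2$-group contained in the affine hull of
$\ker\phi_i$,
\item[(b)] every $b\in M_i$ has a preimage $\delta_i(b)\in N_i$ whose support is
disjoint from that of $\sigma_i(c)$, for all $c\in Q$ commuting with $b$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Delta:=(M_i\times\Z_2)\sqcup Q$. The group $Q$ acts on $M_i\times\Z_2$ by
conjugation in the first factor, and on $Q$ by left multiplication. For $b\in M_i$
let $\delta_b$ be the transposition of $(b,0)$ and $(b,1)$. If $c\in Q$ commutes
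with $b$, then $c$ fixes these two points.

We have $q\delta_bq^{-1}=\delta_{qbq^{-1}}$ for $q\in Q$. So $Q$ and the
$\delta_b$ generate a group $G'=\Z_2^{M_i}\rtimes Q$. Since $M_i$ is an elementary
abelian normal subgroup, there is a homomorphism $\phi'\colon G'\to Q$ that is the
identity on $Q$ and sends $\delta_b$ to $b$. The preimage $N'=\Z_2^{M_i}\rtimes E$
of $E$ is a normal $2$-subgroup. Apply Lemma~\ref{lem:cube}, and put $G_i:=G''$,
$\sigma_i:=\iota|_Q$, $\phi_i:=\phi'\eta$ and $\delta_i(b):=\iota(\delta_b)$.
\end{proof}

\subsection{The universality theorem}
We let $G_1\times G_2$ act on the disjoint union of the two underlying sets, and
define
\[
H:=\{(g_1,g_2)\in G_1\times G_2\,:\,\phi_1(g_1)=\phi_2(g_2)\}.
\]
For $q\in Q$ we put $\sigma(q):=(\sigma_1(q),\sigma_2(q))\in H$. The normal
subgroup $X:=H\cap(N_1\times N_2)$ of $H$ is a $2$-group with quotient $K$. It is
the fibre product of $N_1$ and $N_2$ over $E$. Condition \eqref{eq:span} holds by
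Proposition~\ref{prop:two}(a), with the identities as base points. In particular,
$N_1\times N_2\subseteq\aff H$.

\begin{theorem}\label{thm:affine}
If $P(H)$ occurs affinely in $P(G)$, then $K$ is a section of $G$.
\end{theorem}

\begin{proof}
Let $G\le\Sym(\Omega)$, and let $\pi$ be an injective affine map on $\aff H$ that
sends $H$ onto the vertex set of a face of $P(G)$. After a left multiplication we
may assume that $\pi(1)=1$. We are going to find $n$ right cosets of $G$ in
$\Sym(\Omega)$ on which a subgroup of $G$ induces $K$.

For $h\in H$ consider the affine map
\[
\pi_h(x):=\pi(h)^{-1}\pi(hx).
\]
It satisfies $\pi_h(X)\subseteq G$ and $\pi_h(1)=1$. Proposition~\ref{prop:fibre}
therefore yields a map $\lambda_h$, a group $L_h$, and a map
$\psi_h\colon E\to L_h/(L_h\cap G)$. Suppose that $b\in M_i$ commutes with
$c\in E$. Then $u=\delta_i(b)$ and $v=\sigma_i(c)$ are elements of $N_i$ with
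disjoint supports, so $1+uv=u+v$. By Proposition~\ref{prop:fibre}(d), every
$\psi_h$ satisfies \eqref{eq:partial}.

For $k=1,\dots,n$ we define
\[
b_k:=\beta_1\zeta(\eps_k)\in M_1,\qquad
\tau_k:=(\delta_1(b_k),1),\qquad t_k:=\pi(\tau_k).
\]
By Proposition~\ref{prop:fibre}(a), each $t_k$ is a permutation of $\Omega$.

\smallskip
\emph{Step 1. The cosets $Gt_1,\dots,Gt_n$ are distinct.}
Suppose that $Gt_i=Gt_j$ with $i\ne j$. Then $\psi_1(b_i)=\psi_1(b_j)$. We have
$b_i=zb_j$ for $z:=\zeta(\eps_i+\eps_j)$, so $\psi_1(z)=1$ by \eqref{eq:partial}.
This means that $\pi(\sigma_1(z),1)\in G$. By \eqref{eq:hull} and the injectivity
of $\pi$ we get $(\sigma_1(z),1)\in H$. This contradicts $z\ne1$.

\smallskip
\emph{Step 2. Let $q\in Q$ commute with $b_k$, and let $h=\sigma(q)$. Then
$\pi(h)$ commutes with $t_k$, and $t_k=\lambda_h(\delta_1(b_k))$.}
By Proposition~\ref{prop:two}(b), the supports of $h$ and $\tau_k$ are disjoint.
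So $1+h\tau_k=h+\tau_k$, and hence
\[
1+\pi(h)\pi_h(\tau_k)=\pi(h)+t_k .
\]
All four terms are permutation matrices. Lemma~\ref{lem:par} shows that $\pi(h)$
commutes with $t_k$, and that $\pi_h(\tau_k)=t_k$.

\smallskip
\emph{Step 3. Let $a\in K$ be an involution, and let $g_a:=\pi(\sigma(a))\in G$.
Then $Gt_ig_a=Gt_{a(i)}$ for all $i$.}
If $a(i)=i$, then $a$ commutes with $b_i$, and the claim follows from Step~2. Now
let $j:=a(i)\ne i$, and put $r:=\mu_1(\eps_i+\eps_j)$. Conjugation by $a$
exchanges $b_i$ and $b_j$, and so does conjugation by $r$. Hence $ar$ commutes
with both of them, and Step~2 applies to $h:=\sigma(ar)$ for $k=i$ and for $k=j$.
In particular, $t_i$ and $t_j$ lie in $L_h$, and their classes modulo $L_h\cap G$
are $\psi_h(b_i)$ and $\psi_h(b_j)$.

As $r^2=1$, we have $\sigma(a)=h\sigma(r)$, so $g_a=\pi(h)\pi_h(\sigma(r))$. Since
$\pi(h)$ commutes with $t_i$, Proposition~\ref{prop:fibre}(b) gives
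\[
g_a^{-1}t_ig_a=\lambda_h(\sigma_1(r))^{-1}\,t_i\,\lambda_h(\sigma_1(r))\in L_h .
\]
By Lemma~\ref{lem:magic}, the class of this element is
\[
\psi_h(r)^{-1}\psi_h(b_i)\psi_h(r)=\psi_h(b_j),
\]
which is the class of $t_j$. Therefore $Gt_ig_a=Gg_a^{-1}t_ig_a=Gt_j$.

\smallskip
By Steps 1 and 3, the subgroup of $G$ generated by the $g_a$ acts on the $n$
cosets $Gt_k$, and $g_a$ induces the permutation $a$. As the involutions generate
$K$, this subgroup maps onto $K$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $H_K:=\Z_2\wr H$. This group has a normal $2$-subgroup with quotient $K$. By
Proposition~\ref{prop:wreath}, $P(H_K)$ is affinely equivalent to
$\conv H^\sharp$. If it occurs in $P(G)$, then $P(H)$ occurs affinely in $P(G)$ by
Theorem~\ref{thm:rigid}. Now apply Theorem~\ref{thm:affine}.
\end{proof}

\begin{corollary}\label{cor:classes}\
\begin{enumerate}
\item[(a)] For every finite group $T$ there is a permutation polytope that occurs
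in $P(G)$ only if $T$ is a section of $G$.
\item[(b)] Let $\mathcal C$ be a class of finite groups closed under sections. If
every face of a permutation polytope occurs in $P(G)$ for some $G\in\mathcal C$,
then $\mathcal C$ contains all finite groups.
\item[(c)] If $T$ is simple, then the polytope in (a) can be chosen as the
polytope of a group all of whose composition factors are $T$ or $\Z_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), embed $T$ in $K=S_n$. Part (b) follows from (a). A non-abelian finite
simple group has even order by the Feit--Thompson theorem, so it is generated by
its involutions, and in (c) we take $K=T$. For $T=\Z_p$ we take the dihedral group
of order $2p$.
\end{proof}

\section{Infinite permutation groups}\label{sec:infinite}

\subsection{Solution groups}
Let $S$ be a finite set with a distinguished element $J$. Let $S_1,\dots,S_r$ be
nonempty subsets covering $S$, and let $\mathcal U_j$ be a family of subsets of
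$S_j$. These data define the group $\Gamma$ with generators $S$ and relations
\begin{equation}\label{eq:pres}
s^2=1\ \ (s\in S),\qquad st=ts\ \ (s,t\in S_j),\qquad
\prod_{s\in U}s=1\ \ (U\in\mathcal U_j),
\end{equation}
where $j=1,\dots,r$. The solution group of a binary linear system
\cite[Def.~2.1]{Slo20} has such a presentation. There, each $S_j$ consists of $J$
and either the variables of one equation or a single variable. The following facts
are established in the proofs of Corollaries 3.3 and 3.2 of \cite{Slo20}.

\begin{theorem}[Slofstra]\label{thm:slofstra}\
\begin{enumerate}
\item[(a)] No algorithm decides for a given solution group whether $J=1$.
\item[(b)] There is a solution group in which $J\ne1$, but $J$ acts trivially in
every finite-dimensional representation. In particular, $J$ is trivial in every
finite quotient.
\end{enumerate}
\end{theorem}

\subsection{The polytopes of a presentation}
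Put $I_j:=\{j\}\times S_j\times\{1,2,3\}$ and $I:=I_1\cup\dots\cup I_r$. Let $C_j$
be the set of vectors in $\{0,1\}^I$ supported in $I_j$, and let
$C:=C_1\cup\dots\cup C_r$. So $C$ consists of the vertices of $r$ cubes that share
the origin.

\begin{definition}
An equivalence relation $\sim$ on $C$ is \emph{admissible} if the following
conditions hold for all indices for which they make sense:
\begin{enumerate}
\item $\eps_{j,s,k}\sim\eps_{j',s,k'}$,
\item $\eps_{j,s,k}+\eps_{j,s,k'}\sim0$ for $k\ne k'$,
\item $\sum_{s\in U}\eps_{j,s,1}\sim0$ for $U\in\mathcal U_j$,
\item $\eps_{j,J,k}\not\sim0$.
\end{enumerate}
In this case we define
\[
X_\sim:=\{(x,x')\in C\times C\,:\,x\sim x'\}
\qquad\text{and}\qquad P_\sim:=\conv X_\sim^\sharp .
\]
\end{definition}

\begin{prop}\label{prop:necessary}
Let $\sim$ be admissible. If $P_\sim$ occurs in $P(G)$, then there is a
homomorphism from $\Gamma$ to a section of $G$ that does not map $J$ to $1$.
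\end{prop}

\begin{proof}
By Theorem~\ref{thm:rigid}, an injective affine map $\pi$ sends $X_\sim$ onto the
vertex set of a face of $P(G)$. We may assume that $\pi(0,0)=1$. The set $X_\sim$
is the fibre product of two copies of $C$ over $C/{\sim}$, with base point $0$.
The vectors in (2) span $\R^I$, so \eqref{eq:span} holds.

Let $\psi$ be the map from Proposition~\ref{prop:fibre}, viewed as a map on $C$.
Its values lie in a section of $G$, and $\psi(0)=1$. By part (d) of that
proposition,
\[
\psi(u+v)=\psi(u)\psi(v)=\psi(v)\psi(u)
\]
whenever $u,v\in C_j$ have no common nonzero coordinate. By (1), the element
$\psi(\eps_{j,s,k})$ depends only on $s$. By (2) and (3), these elements satisfy
the relations \eqref{eq:pres}. So they define a homomorphism on $\Gamma$.

If it maps $J$ to $1$, then $\pi(\eps_{j,J,k},0)\in G$. By \eqref{eq:hull} this
implies $(\eps_{j,J,k},0)\in X_\sim$, contrary to (4).
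\end{proof}

\begin{prop}\label{prop:sufficient}
If $J\ne1$ in $\Gamma$, then there is an admissible relation $\sim$ such that
$P_\sim$ occurs in $P(G)$ for a permutation group $G$ on a countable set.
\end{prop}

\begin{proof}
We view each $C_j$ as a group under addition modulo $2$. Let $W$ be the free
product of these groups, so that $C\subseteq W$. There is a homomorphism
$\theta\colon W\to\Gamma$ with $\theta(\eps_{j,s,k})=s$. For $x,x'\in C$ we define
$x\sim x'$ by $\theta(x)=\theta(x')$. This relation is admissible.

Take a tree whose edges are coloured by $1,\dots,r$ such that each vertex meets
exactly one edge of each colour. A \emph{labelling} assigns an element of $I_j$ to
every edge of colour $j$. On the vertices of a labelled tree, we let $x\in C_j$ act
by exchanging the endpoints of all edges whose label $i$ satisfies $x_i=1$. The
edges of colour $j$ form a matching, so this is an action of $C_j$. Together these
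actions define an action of $W$.

For every finite sequence of labels in which consecutive terms belong to different
sets $I_j$, choose a labelled tree containing a path with these labels. Let
$\Omega_0$ be the disjoint union of the vertex sets of these countably many trees.

Consider an element $x_m\cdots x_1$ of $W$ in reduced form. For each $l$, choose a
label $i_l$ at which $x_l$ is nonzero. Then the element moves the first vertex of
the path labelled $i_1,\dots,i_m$ to the last one, which has distance $m$ from it.
Hence $W$ acts faithfully on $\Omega_0$, and the elements that move each vertex by
at most one step are exactly those of $C$. The matrix of $x\in C$ has the entry
$x_i$ at every edge with label $i$. Its diagonal is determined by the row sums,
and its other entries vanish. So this matrix depends affinely on $x$.

Now let
\[
G_0:=\{(g,g')\in W\times W\,:\,\theta(g)=\theta(g')\}
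\]
act on two copies of $\Omega_0$. We require all entries to vanish that belong to
pairs of distinct non-adjacent vertices. This defines a face of $P(G_0)$ whose
vertices are the pairs in $X_\sim$. In each copy of $\Omega_0$, choose one matrix
position for every label $i\in I$, at an edge carrying this label. The projection
to these positions maps the face isomorphically onto $\conv X_\sim$. By
Proposition~\ref{prop:wreath}, $P_\sim$ occurs in $P(\Z_2\wr G_0)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(a) Given a solution group, we can list the finitely many admissible relations and
compute the vertices of each $P_\sim$. By Propositions~\ref{prop:necessary}
and~\ref{prop:sufficient}, we have $J\ne1$ if and only if one of these polytopes
occurs in some $P(G)$. So an algorithm for occurrence would contradict
Theorem~\ref{thm:slofstra}(a).

(b) Apply Proposition~\ref{prop:sufficient} to the group in
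Theorem~\ref{thm:slofstra}(b). The resulting polytope occurs in some $P(G)$. By
Proposition~\ref{prop:necessary}, no such $G$ is finite.
\end{proof}

\section{Open questions}\label{sec:questions}

\subsection{Finite groups}
There are only finitely many combinatorial types of $0/1$-polytopes in each
dimension. So there is a least number $n(d)$ such that every $d$-dimensional face
of a permutation polytope occurs in $P(G)$ for some $G\le S_{n(d)}$. Occurrence for
finite groups is decidable if and only if $n(d)$ has a computable upper bound.

\begin{question}
Is it decidable whether a $0/1$-polytope occurs in $P(G)$ for a finite group $G$?
\end{question}

Proposition~\ref{prop:necessary} applies to finite groups as it stands. What is
missing is a finite version of Proposition~\ref{prop:sufficient}. In
Theorem~A we avoided this difficulty by letting the polytope grow with the group.

We made no attempt to keep these polytopes small.

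\begin{question}
What is the least dimension of a face of a permutation polytope that occurs for no
solvable group?
\end{question}

\subsection{Representation polytopes}
Our proofs use Lemma~\ref{lem:par}, and the fact that the matrix entries of a
vertex are $0$ or $1$. Neither is available for the convex hull of an arbitrary
finite matrix group.

\begin{question}
Does Corollary~\ref{cor:classes}(a) hold for faces of representation polytopes?
\end{question}

\end{document}
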